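# A short proof of exterior stability for nonlinear wave equations without null condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang proved that quasilinear wave equations in three space dimensions, with no null condition and with a nonnegative potential, have global small solutions outside a Schwarzschild cone of small negative mass. We give a short proof of this theorem, with the same regularity, the same region, and all of its energy, weighted energy and pointwise bounds. The proof consists of one linear estimate, one trace inequality, and Hölder's inequality on a sphere.

## 1. Introduction

### 1.1 The theorem

Consider, in $\mathbb R^{1+3}$,
$$g^{\alpha\beta}(\Phi)\,\partial_\alpha\partial_\beta\phi=N^{\alpha\beta}(\phi)\,\partial_\alpha\phi\,\partial_\beta\phi+q(x)\phi,\qquad \Phi=(\phi,\partial\phi).\tag{1}$$
Here $g,N,q$ are smooth, $g(0)=m=\mathrm{diag}(-1,1,1,1)$, and $\partial=(\partial_t,\nabla)$. Let $n=3$; if $g\equiv m$, one may also take $n=2$. With $r=|x|$, assume
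$$0\le q\le 1,\qquad |\nabla^kq|\lesssim r^{-2-\eta-k}\quad(1\le k\le n),\tag{2}$$
where without loss of generality $0<\eta\le1$. Fix $\gamma>1$ and put $q_0=\sup_{r\ge R}q$. The data on $\{t=0,\ r\ge R\}$ are measured by
$$\mathcal E=\int_{r\ge R}\Big(r^{\gamma-2}\phi^2+\sum_{l\le n}r^{\gamma+2l}\big(|\nabla^l\partial\phi|^2+q_0|\nabla^l\phi|^2\big)\Big)dx .$$

**Cones.** For $|M_0|\le M\le\frac1{10}$ put
$$r_*=r-2M_0\log\frac{r+M_0}{1+M_0},\qquad \rho=-u=r_*-t,\qquad v=r_*+t,\qquad \rho_0=r_*(R).$$
The exterior region is $\mathcal D=\{t\ge0,\ r\ge R,\ \rho\ge\rho_0\}$.

**Energies.** Write $\omega=x/r$, $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$ and $\nabla^\top=\nabla-\omega\partial_r$. Set
$$\mu=M/r,\qquad P[f]=|\nabla^\top f|^2+qf^2.$$
For $\rho_0\le\rho_1\le v_1$, let $\mathcal D_1=\mathcal D\cap\{\rho\ge\rho_1,\ v\le v_1\}$. Let $C$ and $\underline C$ be its faces $\rho=\rho_1$ and $v=v_1$. Define
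$$E[f]=\int_Cr^2\big(|Lf|^2+\mu|\underline Lf|^2+P[f]\big)dv\,d\omega+\int_{\underline C}r^2\big(|\underline Lf|^2+\mu|Lf|^2+P[f]\big)d\rho\,d\omega,$$
$$\begin{aligned}W[f]={}&\int_C\big(r|L(rf)|^2+Mr^2P[f]\big)dv\,d\omega+\int_{\underline C}r^3\big(\mu|Lf|^2+P[f]\big)d\rho\,d\omega\\&+\int_{\mathcal D_1}\big(r^{-2}|L(rf)|^2+|\nabla^\top f|^2\big)dx\,dt .\end{aligned}$$

**Vector fields.** $Z^I$ denotes a product of $|I|$ fields chosen from $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, $\partial_i$ and $\partial_t$. These have weights $0$, $1$ and $\sigma$ respectively, and $w(I)$ is the total weight. If $q\to0$ at infinity, for instance if $q\equiv0$, we take $\sigma=1$. For other $q$ the theorem holds under either of two conventions:

- $\sigma=1$, and $\nabla^l$ in $\mathcal E$ is replaced by $\partial^l$, with time derivatives computed from (1);
- $\sigma=0$, and $\mathcal E$ is as written.

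**Theorem 1.** *There is $c>0$ with the following property. Let $R\ge2$ and $0<M_0=M\le c$, and suppose that*
$$\mathcal E^{1/2}\le cMR^{(\gamma-1)/2}.\tag{3}$$
*Then (1) has a unique solution in the closed region $\mathcal D$. For $|I|\le n$ and all $\rho_0\le\rho_1\le v_1$,*
$$E[Z^I\phi]+\rho_1^{-1}W[Z^I\phi]\lesssim\mathcal E\rho_1^{-\gamma-2w(I)} .\tag{4}$$
*For $|I|\le n-2$ and $f=Z^I\phi$,*
$$r^3\big(|Lf|^2+P[f]\big)+r^2\rho|\underline Lf|^2+r^2\rho^{-1}f^2\lesssim\mathcal E\rho^{-\gamma-2w(I)} .\tag{5}$$
*The constants depend only on $\gamma,\eta,g,N$ and the bounds in (2).*

Uniqueness is in $C^2$, or in $C^1\cap H^2_{\rm loc}$ when $n=2$. By (5), $\phi$ tends to zero as $r\to\infty$.

### 1.2 Previous work and what is new

Solutions of (1) can blow up for arbitrarily small data [J]. Exterior stability is due to Wang [W], whose August 2018 numbering we follow. Theorem 1 contains the statements of [W] as follows.

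- The main theorem (Theorem 1.1, stated precisely as Theorem 2.5) assumes $\mathcal E\le\delta_1$ and takes $M=C\delta_1^{1/2}$. For any $C\ge1$ and small $\delta_1$, (3) holds once $R\ge R(\gamma,C)$.
- The semilinear Theorems 2.1 and 2.2 have $n=2$. They assume $\mathcal E\le CM^2$ with $R$ large, or $\mathcal E\le\delta_0M^2$ with $R\ge2$. Both assumptions imply (3).

The Einstein–scalar field application (Theorem 2.6) is derived in Section 4.

I know of no other proof of Wang's theorem. The later exterior stability proofs of Hintz [H] and Shen [S] use the structure of the Einstein vacuum equations. The general theory of Kadar and Kehrberger [KK] concerns short-range nonlinearities.

The proof in [W] goes through about two dozen pointwise and mixed-norm estimates (Lemma 3.4, Propositions 4.1 and 4.5). Its $r$-weighted inequality needs improved decay of $Lg$ and an integrated $L^\infty$ bound for $\partial g$. The contribution here is a proof without this machinery.

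1. One linear estimate gives both $E$ and $W$. It asks for no improved decay of $Lg$, because the dangerous terms combine exactly into a quadratic form in good derivatives.
2. The decay of derivatives comes from one trace inequality on time slices.
3. The nonlinear terms are estimated once, on a single sphere. No mixed norms occur.

The proof also allows every $\gamma>1$, and it improves the decay of $q^{1/2}\phi$ from $r^{-5/4}$ to $r^{-3/2}$.

Several ideas are borrowed. The cones and the use of the flux $\mu|\underline Lf|^2$ are Wang's. The multiplier $rL$ is due to Dafermos and Rodnianski [DR]. Metric corrections of it of the kind used below appear in Yang [Y] and in [W], under stronger decay hypotheses. Powers of $\rho$ are used as weights as in [LR, H], and $L^4$ bounds on spheres as in [KS]. For Theorem 1 we quote only classical local existence and the Sobolev, trace and Moser inequalities.

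**Remark.** The two conventions cover both readings of the data norm in [W]. One cannot in general have $\sigma=1$ with a purely spatial norm. Take $g=m$, $N=0$, $q=1$ and data $(\epsilon r^{-(\gamma+4)/2},0)$. Then $\mathcal E<\infty$, but at $t=0$ we have $r^3|L\partial_t\phi|^2\sim\epsilon^2r^{-\gamma-1}$, which is not $O(r^{-\gamma-2})$.

## 2. The linear estimate

We work in the compact region
$$\mathcal R=\mathcal D\cap\{t\le T,\ v\le V\},\qquad V\ge2T+2\rho_0 .$$
Let $\Sigma_t$, $C_\rho$, $\underline C_v$ be the level sets of $t,\rho,v$ in $\mathcal R$. Unless a measure is shown, hypersurface integrals use $dr\,d\omega$, and $\iint$ uses $dt\,dr\,d\omega$. The norm $\|\cdot\|_p$ is that of $L^p(S^2,d\omega)$ at fixed $(t,r)$. For covectors we write $g(\xi,\xi')=g^{\alpha\beta}\xi_\alpha\xi'_\beta$.

We have $1\le\rho\le v\approx r$ and $\rho_0\approx R$. Also $du=dt-\kappa\,dr$ and $dv=dt+\kappa\,dr$, where $\kappa=\frac{r-M_0}{r+M_0}=1+O(\mu)$.

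Every sphere of $\Sigma_t$ lies in a *shell* $\{\rho_1\le\rho\le2\rho_1\}\subset\Sigma_t$. The trace embedding $H^1([0,1]\times S^2)\to H^{1/2}(S^2)\subset L^4(S^2)$, rescaled in $r$, gives
$$\rho\|h\|_4^2\lesssim\int_{\rm shell}\big(|h|^2+|\Omega h|^2+\rho^2|\partial_rh|^2\big).\tag{6}$$

Put
$$\lambda=\frac{\mu}{\rho}+r^{-1-\eta},\qquad \nu=(q+r^{-2})^{1/2},\qquad Df=(\partial f,\nu f).$$
Note that $\mu\lesssim r\lambda\lesssim1$. Given $f$, let $\psi=rf$, $P=P[\psi]$, and
$$e=(L\psi)^2+\mu(\underline L\psi)^2+P,\qquad \underline e=(\underline L\psi)^2+\mu(L\psi)^2+P,$$
$$p=r(L\psi)^2,\qquad \underline p=rP+M(L\psi)^2 .$$
We will use repeatedly that $\mu|\partial\psi|^2\lesssim\min(e,\underline e)$. For a pair of densities set
$$[e,\underline e]_b=\sup_\rho\int_{C_\rho}\rho^be+\sup_v\int_{\underline C_v}\rho^b\underline e+\sup_t\int_{\Sigma_t}\rho^b(e+\underline e)+\iint\rho^{b-1}e .$$
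Our norm is $\mathcal N_a[f]^2=N_1+N_2+N_3$, where
$$N_1=[e,\underline e]_a,\qquad N_2=[p,\underline p]_{a-1},\qquad N_3=\sup_{t,r}\rho^{a-1}\|\psi\|_2^2+\iint\rho^a\lambda r^2|Df|^2 .$$

**Proposition 2.** *Given $a>1$ and $K\ge1$, there is $\delta>0$ such that the following holds for $|M_0|\le M\le\delta$. Suppose that on $\mathcal R$ the coefficients $g=m+H$ satisfy*
$$g(du,du),\ g(dv,dv)\le-\mu/K,\qquad |H|+|\Omega H|\le K\mu,\qquad|\partial H|\le\delta\lambda .\tag{7}$$
*If $f$ is smooth and $g^{\alpha\beta}\partial_\alpha\partial_\beta f-qf=F$, then*
$$\mathcal N_a[f]^2\lesssim I_0+S,\qquad I_0=\int_{\Sigma_0}r^{a+2}|Df|^2,\qquad S=\iint\rho^a\lambda^{-1}r^2F^2,$$
*uniformly in $M,R,T,V$.*

*Proof.* **Step 1: $N_3\lesssim I_0+N_1$.** At $t=0$, (6) gives $\rho^{a-1}\|\psi\|_2^2\lesssim I_0$. The derivative of $\psi$ along $\underline C_v$ is $\psi_r-\kappa\psi_t=O(\underline e^{1/2})$. Integrate it from $t=0$, and apply Cauchy–Schwarz with $\int_\rho^\infty s^{-a}ds\lesssim\rho^{1-a}$. This gives the second inequality in
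$$\iint\rho^{a-1}r^{-2-\eta}\psi^2\lesssim\sup\rho^{a-1}\|\psi\|_2^2\lesssim I_0+N_1 .\tag{8}$$
The first holds because $t\lesssim r$. Next, $r^2|Df|^2\approx e+\underline e+r^{-2}\psi^2$, so
$$\rho\lambda r^2|Df|^2\lesssim e+\rho v^{-1-\eta}\underline e+r^{-2-\eta}\psi^2 .$$
Multiply by $\rho^{a-1}$ and integrate, using (8) and $\int_1^\infty v^{-1-\eta}dv<\infty$.

**Step 2: the energy identity.** The divergence for our measure is $\operatorname{div}J=r^2\partial_\alpha(r^{-2}J^\alpha)$. Let $\psi^\sharp=g^{\alpha\beta}\partial_\alpha\psi\,\partial_\beta$. Since $\Delta r^{-1}=0$,
$$G:=\operatorname{div}\psi^\sharp-q\psi=rF+r\,\partial_\alpha H^{\alpha\beta}\partial_\beta f-r^2f\,\partial_\alpha(H^{\alpha\beta}\partial_\beta r^{-1})=rF+O(\delta\lambda r|Df|).\tag{9}$$
Put $\mathcal L=g(d\psi,d\psi)+q\psi^2=-L\psi\,\underline L\psi+P+H(d\psi,d\psi)$. For a vector field $X$, let $J_X=\frac12\mathcal LX-(X\psi)\psi^\sharp$. The product rule gives $\operatorname{div}J_X=\Pi_X-G\,X\psi$, where
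$$\Pi_X=\tfrac12\mathcal L\operatorname{div}X+\tfrac12(XH)(d\psi,d\psi)+\tfrac12(Xq)\psi^2-(\psi^\sharp X^\alpha)\,\partial_\alpha\psi .\tag{10}$$

Integrate $\operatorname{div}(\rho^bJ_X)$ over $\mathcal R\cap\{t\le t_1,\ \rho\ge\rho_1,\ v\le v_1\}$. This yields
$$\int_{\rm top}\rho^b\theta(J_X)+b\iint\rho^{b-1}du(J_X)=\int_{t=0}\rho^bdt(J_X)+\iint\rho^b(\Pi_X-G\,X\psi).\tag{11}$$
On the three upper faces, $\theta$ is $du$, $dv$ and $dt=\frac12(du+dv)$ respectively.

If $\theta(X)>0$, write $d\psi=s\theta+\xi$ with $s=X\psi/\theta(X)$, so that $\xi(X)=0$. Expanding gives
$$\theta(J_X)=\tfrac12\theta(X)\big(-s^2g(\theta,\theta)+g(\xi,\xi)+q\psi^2\big).\tag{12}$$

**Step 3: the multiplier $\partial_t$.** Here $s=\psi_t$, and $\xi$ is spatial with angular part $\nabla^\top\psi$. Its radial part is $L\psi+O(\mu)\psi_t$ for $\theta=du$, and $-\underline L\psi+O(\mu)\psi_t$ for $\theta=dv$. So (7) and (12) give $du(J_{\partial_t})\gtrsim e$ and $dv(J_{\partial_t})\gtrsim\underline e$. Also $|\Pi_{\partial_t}|\lesssim\delta\lambda|\partial\psi|^2$. By (9) and (11) with $b=a$,
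$$N_1\lesssim I_0+\iint\rho^a\big(\delta\lambda|\partial\psi|^2+|G||\partial\psi|\big)\lesssim I_0+\delta N_3+(SN_3)^{1/2}.$$
For small $\delta$, Step 1 now gives $N_1+N_3\lesssim I_0+S$.

**Step 4: the corrected multiplier $rL$.** Let $\ell=dt-dr$ and
$$Y=rL+\Gamma,\qquad\Gamma=-rH^{\alpha\beta}\ell_\alpha\partial_\beta+\tfrac12rH(\ell,\ell)\,\partial_t .$$
By (7), $|\Gamma|\lesssim M$, $|\nabla^\top\Gamma|\lesssim\mu$, and $|\partial\Gamma|+|\operatorname{div}\Gamma|\lesssim r\lambda$. The tensor $Q=L(rH)$ is bounded. We claim that
$$|\Pi_Y|\lesssim e+r\lambda|L\psi||\partial\psi|+r^{-2-\eta}\psi^2 .\tag{13}$$
Write $\equiv$ for equality up to terms of this size. The covector $\zeta=d\psi-\psi_t\ell$ satisfies $|\zeta|^2=(L\psi)^2+|\nabla^\top\psi|^2\le e$. The field $rL=r\partial_t+x^i\partial_i$ has divergence $1$, and (10) gives
$$\Pi_{rL}=\tfrac12Q(d\psi,d\psi)-\tfrac12|\zeta|^2+\tfrac12(q+r\partial_rq)\psi^2-H(d\psi,\zeta)\equiv\tfrac12Q(d\psi,d\psi).$$

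For $X=\Gamma$, the first three terms of (10) are $\equiv0$, by (2) and because $|\mathcal L|\lesssim|L\psi||\partial\psi|+e$ and $M\lambda\lesssim\mu$. In the last term use
$$\psi^\sharp=-\psi_tL+(L\psi)\partial_r+\nabla^\top\psi\cdot\nabla^\top+O(\mu|\partial\psi|)\,\partial .$$
Only $-\psi_tL$ contributes. Since $L\ell_\alpha=0$,
$$\Pi_\Gamma\equiv\psi_t(L\Gamma^\alpha)\partial_\alpha\psi=-\psi_tQ(\ell,d\psi)+\tfrac12\psi_t^2Q(\ell,\ell).$$
Adding the two expressions completes the square:
$$\Pi_Y\equiv\tfrac12Q(\zeta,\zeta)\equiv0 .$$
This proves (13).

Next we show that, for constants $c',C'>0$,
$$du(J_Y)\ge c'p-C'e,\qquad dv(J_Y)\ge c'\underline p-C'\underline e .\tag{14}$$
We have $Y=r(L+O(\mu))$, $du(Y)=O(M)$, and $-g(du,d\psi)=L\psi+O(\mu|\partial\psi|)$. The definition of $J_Y$ therefore gives
$$du(J_Y)=p+O(M|L\psi||\partial\psi|+e)=p+O(\sqrt{pe}+e),$$
which is the first bound.

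For the second, use (12) with $dv(Y)\approx r$ and $s=\frac12L\psi+O(\mu|\partial\psi|)$. Here $\xi(\underline L)=\underline L\psi+O(\mu|\partial\psi|)$, and $\xi(Y)=0$ gives $\xi(L)=O(\mu|\xi|)$. Hence $|\xi|^2\lesssim\underline e$ and $g(\xi,\xi)=|\nabla^\top\psi|^2+O(\mu\underline e)$. Thus $dv(J_Y)\ge c'r(\mu s^2+P)-C'\underline e$, and the second bound follows.

Finally, apply (11) with $X=Y$ and $b=a-1>0$. The initial term is $O(I_0)$, and $|Y\psi|\lesssim r|L\psi|+|\partial\psi|$. By (8), (13), (14) and Step 3,
$$N_2\lesssim I_0+S+\iint\rho^{a-1}r|L\psi|\big(|G|+\lambda|\partial\psi|\big).$$
By Cauchy–Schwarz, (9) and $r\lesssim\lambda^{-1}$, the last integral is $\lesssim N_2^{1/2}(S+N_3)^{1/2}$. So $N_2\lesssim I_0+S$. ∎

## 3. Proof of Theorem 1

Our solution will have $|\Phi|$ small. We may therefore modify $g$ away from $\Phi=0$ so that it is everywhere close to $m$. Dividing (1) by $-g^{00}$ and renaming the coefficients, we get
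$$g^{\alpha\beta}\partial_\alpha\partial_\beta\phi-q\phi=N^{\alpha\beta}(\Phi)\partial_\alpha\phi\,\partial_\beta\phi+q\chi(\Phi)\phi,\qquad H^{00}=0,\quad H(0)=0,\quad\chi(0)=0 .\tag{15}$$
A semilinear equation is unchanged. By (2), $|\nabla^kq|\lesssim r^{-k}\nu^2$ and $|\nabla^k\nu|\lesssim r^{-k}\nu$ for $0\le k\le n$.

### 3.1 The data

We first check that
$$\varepsilon^2:=\sum_{|I|\le n}\int_{t=0,\,r\ge R}r^{\gamma+2w(I)}|DZ^I\phi|^2dx\lesssim\mathcal E .\tag{16}$$
This is immediate if $\mathcal E$ includes time derivatives. In the other cases $r^\sigma\nu\lesssim1$, since $q\to0$ and (2) imply $q\lesssim r^{-2}$.

For $\Lambda\ge R$, rescale by $x=\Lambda y$ and $t=\Lambda^\sigma s$, with $1\le|y|\le2$. Let $U=(\phi,\Lambda D\phi)$. At $s=0$, the quantity $\Lambda^{\gamma+1}\|U\|_{H^n_y}^2$ is bounded by a constant times the part of $\mathcal E$ over this annulus. In particular $U$ is small in $L^\infty$, by (3).

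Equation (15) becomes a system $\partial_sU=\mathsf A^j(U)\partial_{y_j}U+\mathsf B(y,U)$ with $\mathsf B(y,0)=0$. Its coefficients are built from $g,N,\chi,\Lambda^{\sigma-1},\Lambda^\sigma\nu$ and $\Lambda^\sigma q/\nu$, so they are bounded in $C^n$ uniformly in $\Lambda$.

Using the system, each $\partial_{s,y}^\alpha U$ with $|\alpha|\le n$ is bounded by a sum of products $|\nabla_y^{k_1}U|\cdots|\nabla_y^{k_i}U|$, with $i\ge1$ and $k_1+\dots+k_i\le n$. By Moser's inequality, such a product has $L^2$ norm $\lesssim\|U\|_{L^\infty}^{i-1}\|U\|_{H^n}$. Since $r^{w(I)}|DZ^I\phi|\lesssim\Lambda^{-1}\sum_{|\alpha|\le n}|\partial^\alpha_{s,y}U|$, summing over $\Lambda=2^kR$ proves (16).

### 3.2 Decay

Let $\phi$ be a smooth solution on $\mathcal R$. Define
$$\mathcal M_k=\sum_{|I|\le k}\mathcal N_{\gamma+2w(I)}[Z^I\phi],\qquad A_k=\sum_{|I|\le k}\rho^{w(I)}|DZ^I\phi|,\qquad B_k=\sum_{|I|\le k}\rho^{w(I)}|Z^I\phi| ,$$
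with the value $0$ for $k=-1$.

Put $\mathbf Df=(\rho^{1/2}rDf,\ r^{3/2}Lf,\ r^{3/2}\nabla^\top f,\ r^{3/2}\nu f)$. Then $|\mathbf Df|^2\lesssim\rho(e+\underline e)+p+\underline p+\psi^2/r$, so
$$\int_{\rm shell}\rho^{a-1}|\mathbf Df|^2\lesssim\mathcal N_a[f]^2 .$$
The coefficients of $L$ and $\nabla^\top$ depend only on $\omega$. Moreover $[\Omega,L]=0$, and $[\Omega,\nabla_i^\top]$ is a constant combination of the $\nabla_j^\top$. Therefore
$$|\Omega\mathbf Df|\lesssim|\mathbf Df|+|\mathbf D\Omega f|,\qquad\rho|\partial_r\mathbf Df|\lesssim|\mathbf Df|+\rho|\mathbf D\nabla f| .$$
Applying (6) to $\mathbf DZ^I\phi$, and recalling the definition of $N_3$, we obtain
$$\|\mathbf DZ^I\phi\|_4\lesssim\mathcal M_n\rho^{-\gamma/2-w(I)}\quad(|I|\le n-1),\qquad\|B_n\|_2\lesssim\mathcal M_nr^{-1}\rho^{(1-\gamma)/2}.\tag{17}$$

By Sobolev's inequality on $S^2$, one rotation takes us from $L^2$ to $L^4$, and one more from $L^4$ to $L^\infty$. In particular,
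$$\|A_{n-2}\|_\infty\lesssim\|A_{n-1}\|_4\lesssim\|A_n\|_2,\qquad\|B_{n-2}\|_\infty\lesssim\|B_{n-1}\|_4\lesssim\|B_n\|_2 .\tag{18}$$

### 3.3 The a priori bound

**Lemma 3.** *There are constants $\beta>0$ and $C_1$ such that, for small $M$,*
$$\mathcal M_n\le\beta MR^{(\gamma-1)/2}\quad\Longrightarrow\quad\mathcal M_n\le C_1\varepsilon .$$

*Proof.* The hypothesis and (17) give
$$\|B_n\|_2+\rho\|A_{n-1}\|_4\lesssim\beta\mu .\tag{19}$$
Take $n=3$ first. By (18), $B_1+\rho A_1\lesssim\beta\mu$ pointwise. Hence $|H|+|\Omega H|+\rho|\partial H|\lesssim\beta\mu$. Also $m(du,du)=m(dv,dv)=\kappa^2-1\le-3\mu$. So (7) holds with $K=1$ when $\beta$ is small.

Let $F_I=(g^{\alpha\beta}\partial_\alpha\partial_\beta-q)Z^I\phi$. We claim that, for $|I|\le3$,
$$\rho^{w(I)}|F_I|\lesssim\Theta+\lambda A_{|I|-1},\qquad\Theta=A_1A_3+A_2^2+\rho^{-1}(B_1A_3+B_2A_2+B_3A_1).\tag{20}$$
For smooth $h$ with $h(0)=0$ and $|J|=j\le3$, the chain rule gives $\rho^{w(J)}|Z^Jh(\Phi)|\lesssim A_j+B_j$. Indeed, in each product all factors but one have order at most $1$, and are bounded. Commuting $Z^J$ with $\partial$ only deletes rotations, so it preserves the weight, and it keeps spatial derivatives spatial. Apply $Z^I$ to (15) and multiply by $\rho^{w(I)}$. Four kinds of terms arise.

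- **The commutator with $H^{\alpha\beta}\partial_\alpha\partial_\beta$.** Since $H^{00}=0$, its terms are $Z^JH\cdot\partial\,\partial_iZ^{J'}\phi$, with $|J|+|J'|\le3$, $|J'|\le2$ and $w(J)+w(J')=w(I)$. As $\partial_i$ has weight $1$, they contribute $\rho^{-1}(A_j+B_j)A_k$ with $j+k\le4$ and $j,k\le3$.
- **The term $N\partial\phi\,\partial\phi$.** It contributes $(1+A_j+B_j)A_kA_l$ with $j+k+l\le3$ and $l\le k$. Then $l\le1$, so $A_l\lesssim\rho^{-1}$, and the contribution is $O(\Theta)$.
- **The term $q\chi\phi$.** It contributes $\nu^2(A_j+B_j)B_k\lesssim A_jA_k$ with $j+k\le3$, since $\nu B_k\le A_k$.
- **The commutator with $q$.** By (2) it contributes $r^{-2-\eta}B_{|I|-1}\le\lambda A_{|I|-1}$.

This proves (20). Hölder's inequality on $S^2$, with (18) and (19), gives
$$\|\Theta\|_2\lesssim\big(\|A_{n-1}\|_4+\rho^{-1}\|B_n\|_2\big)\|A_n\|_2\lesssim\beta\lambda\|A_n\|_2 .\tag{21}$$

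If $n=2$, then $H=0$, $\chi=0$, $N=N(\phi)$, and $B_0+\rho A_0\lesssim1$. The Leibniz rule gives (20) with
$$\Theta=A_0A_2+A_1^2+\rho^{-1}\big(B_1A_1+(B_2+B_1^2)A_0\big).$$
Since $\|B_1^2\|_2\lesssim\|B_2\|_2^2\lesssim\|B_2\|_2$, (21) holds again.

In both cases, apply Proposition 2 to $Z^I\phi$ with $a=\gamma+2w(I)$. By definition $\iint\rho^\gamma\lambda r^2A_k^2\lesssim\mathcal M_k^2$. So (20) and (21) give
$$\mathcal M_k\lesssim\varepsilon+\beta\mathcal M_n+\mathcal M_{k-1}\qquad(0\le k\le n).$$
By induction $\mathcal M_n\lesssim\varepsilon+\beta\mathcal M_n$. Choose $\beta$ small to absorb the last term. ∎

### 3.4 Conclusion

**Existence.** We use the classical local theorem [K; T, Ch. 16]. For (15) on $\mathbb R^3$, with $q$ cut off outside a large ball, smooth compactly supported data have a smooth solution. Its time of existence is bounded below in terms of the $H^{n+1}\times H^n$ norm of the data.

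Assume first that the data are smooth. Fix $T_1$, put $V=2T_1+2\rho_0$, and let $T\le T_1$ vary. The quantity $\mathcal M_n$ is continuous in $T$, and after enlarging $C_1$ it is at most $C_1\varepsilon$ at $T=0$. By (3) and (16), $C_1\varepsilon\le\frac12\beta MR^{(\gamma-1)/2}$ if $c$ is small. So Lemma 3 gives $\mathcal M_n\le C_1\varepsilon$ for as long as the solution exists.

This bounds $(\phi,\partial_t\phi)$ in $H^{n+1}\times H^n$ on the annuli $\Sigma_T$, uniformly in $T$. Extend these data to $\mathbb R^3$, solve, and restrict. This continues the solution by a fixed time, so finitely many steps reach $T_1$. As $T_1\to\infty$ the regions $\mathcal R$ exhaust $\mathcal D$, and the solutions agree by uniqueness.

For general data, fix $T_1$ and approximate by smooth data in $H^{n+1}\times H^n(\Sigma_0)$. Only the part of $\varepsilon$ over $\Sigma_0$ was used, and it converges. All derivatives of order at most $n+1$ of the solutions are bounded in $L^\infty_tL^2_x$. So a subsequence converges in $C^{n-1}$ to a solution, and the bounds persist by weak lower semicontinuity.

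**Uniqueness.** Let $\phi'$ be another solution of (1) with the same data, and put $z=\phi'-\phi$. On the compact set $\mathcal R$ we have $g^{\alpha\beta}(\Phi)\partial_\alpha\partial_\beta z=O(|z|+|\partial z|)$. The lateral faces of $\mathcal R$ are spacelike for $g(\Phi)$, by (7). So (11) with $X=\partial_t$ and $b=0$, together with Gronwall's inequality in $t$, gives $z=0$.

**The estimates.** We have shown that $\mathcal M_n\lesssim\mathcal E^{1/2}$. So (5) follows from (17) and Sobolev's inequality on $S^2$.

For (4), let $f=Z^I\phi$ and $a=\gamma+2w(I)$. Since $rLf=L\psi-f$ and $r\underline Lf=\underline L\psi+f$, the two integrands of $E[f]$ are $O(e+f^2)$ and $O(\underline e+f^2)$. In our measures, the three integrands of $W[f]$ are $O(p+e)$, $O(\underline p+f^2)$ and $O(e)$. The densities $e,\underline e,p,\underline p$ are controlled with the required powers of $\rho_1$ by $N_1$ and $N_2$. Finally $\|f\|_2^2\lesssim\mathcal E\rho_1^{1-a}r^{-2}$, and the integral of this over $r\gtrsim\rho_1$ is $O(\mathcal E\rho_1^{-a})$. This proves (4), and with it Theorem 1. ∎

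## 4. The Einstein–scalar field application

Consider
$$R_{\alpha\beta}=\partial_\alpha\phi\,\partial_\beta\phi+\tfrac12q_0g_{\alpha\beta}\phi^2,\qquad\Box_g\phi=q_0\phi,$$
with a constant $0\le q_0\le1$. Write $g_{\alpha\beta}=m_{\alpha\beta}+\mu\delta_{\alpha\beta}+h_{\alpha\beta}$ and $\Psi=(h,\phi)$. Give $h$ the potential $0$ and $\phi$ the potential $q_0$. Take $\eta=1$ and $\sigma=1$, so that $\mathcal E$ includes time derivatives if $q_0>0$.

**Theorem 4** (Wang [W, Theorem 2.6])**.** *Fix $1<\gamma<2$, $C_0\ge1$ and $0\le\vartheta<\frac12$. Suppose that the data satisfy the constraints, the wave coordinate condition, and $\mathcal E\le C_0M^2$. If $M$ is small and $R$ is large, then the conclusions of Theorem 1 hold for $\Psi$ in wave coordinates, with $M_0=-\vartheta M$ and with $M^2$ in place of $\mathcal E$. The constants do not depend on $q_0$.*

*Proof.* Since $\Delta\mu=0$, the reduced equations [LR] have the form
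$$(g^{\alpha\beta}\partial_\alpha\partial_\beta-q)\Psi=\mathcal G\,\partial\Psi\,\partial\Psi+\mathcal G\,q_0\phi^2+\mathcal G\,\partial\mu\,\partial\Psi+\mathcal G\,\partial\mu\,\partial\mu+H\,\partial^2\mu .$$
Each $\mathcal G$ is a smooth function of $(\mu,h)$. We repeat Section 3 with three changes. Split $H=\mathring H+H'$, where $\mathring H$ is the value at $h=0$. Under (19), we have $\rho^{w(J)}|Z^JH'|\lesssim B_{|J|}$ and $\rho^{w(J)}|Z^J\mathcal G|\lesssim1+B_{|J|}$.

*The metric.* We have $|\mathring H|\lesssim\mu$, $\Omega\mathring H=0$ and $|\partial\mathring H|\lesssim M\lambda$. For $\theta=du$ or $dv$,
$$(m+\mathring H)(\theta,\theta)=-\frac1{1-\mu}+\frac{\kappa^2}{1+\mu}=-(2-4\vartheta)\mu+O(\mu^2).$$
So (7) holds with $K=K(\vartheta)$ when $M$ and $\beta$ are small.

*The source.* The commutator with $H'\partial^2$ and the first two terms on the right contribute $O(\Theta)$ as before. No division by $g^{00}$ is needed, because $\partial_t$ has weight $1$.

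Next, $\mathring H^{\alpha\beta}\partial_\alpha\partial_\beta=s_0(r)\partial_t^2+s_1(r)\Delta$ commutes with rotations. So in each term of its commutator with $Z^I$, a translation falls on $s_0$ or $s_1$. These terms contribute $O(Mr^{-2}A_3)$. The last three terms on the right contribute $O(\Theta+Mr^{-2}A_3+M^2r^{-4})$, using $B_3\le rA_3$. Thus
$$\rho^{w(I)}\|F_I\|_2\lesssim(\beta+M)\lambda\|A_3\|_2+M^2r^{-4}.$$
Since $\lambda\ge r^{-2}$ and $\gamma<2$, the last term adds $O\big(M^4\int_R^\infty r^{\gamma-3}dr\big)=O(M^4)$ to $S$.

*The data.* If $q_0=0$, the rescaled system of Section 3.1 acquires a source of size $O(M^2\Lambda^{-2})$ in $C^3$. This adds $O\big(\sum_\Lambda M^4\Lambda^{\gamma-3}\big)=O(M^4)$ to (16).

The proof of Lemma 3 now gives $\mathcal M_3\lesssim M$, which improves its hypothesis when $R$ is large. Section 3.4 then solves the reduced equations with the bounds (4) and (5).

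By the contracted Bianchi identity, the functions $\Box_gx^\alpha$ solve a homogeneous linear wave system. Their data vanish by the constraints and the initial gauge condition [LR]. They therefore vanish by the uniqueness argument above, so $(g,\phi)$ solves the Einstein system. ∎

## References

[DR] M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, arXiv:0910.4957.

[H] P. Hintz, *Exterior stability of Minkowski space in generalized harmonic gauge*, arXiv:2302.13804.

[J] F. John, *Blow-up for quasilinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981).

[K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975).

[KK] I. Kadar, L. Kehrberger, *Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity*, arXiv:2501.09814.

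[KS] S. Klainerman, T. Sideris, *On almost global existence for nonrelativistic wave equations in 3D*, Comm. Pure Appl. Math. 49 (1996).

[LR] H. Lindblad, I. Rodnianski, *The global stability of Minkowski space-time in harmonic gauge*, Ann. of Math. 171 (2010).

[S] D. Shen, *Stability of Minkowski spacetime in exterior regions*, arXiv:2211.15230.

[T] M. Taylor, *Partial Differential Equations III*, Springer.

[W] Q. Wang, *On the exterior stability of nonlinear wave equations*, Ann. PDE 6 (2020); arXiv:1808.02415.

[Y] S. Yang, *On the quasilinear wave equations in time dependent inhomogeneous media*, arXiv:1312.7264.
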